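\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\bi{\mathbf{i}}
\def\bV{\mathbf{V}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}

\begin{document}

\title[Tiling uniformly dense $k$-graphs]{The $k$-graphs that tile all uniformly dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz and Mubayi asked for which $k$-uniform hypergraphs $F$ every large uniformly dense $k$-uniform hypergraph with minimum vertex degree $\Omega(n^{k-1})$, and with order $n$ divisible by $|V(F)|$, has a perfect $F$-tiling. Ding, Han, Sun, Wang and Zhou answered this for $k=3$ and for $k$-partite $F$. We answer it for all $k$ and all $F$, and more generally for uniform density with respect to $j$-tuples, for every $1\le j<k$. We also characterize, for all $k$ and $j$, the hypergraphs whose uniform Tur\'an density is zero, extending a theorem of Reiher, R\"odl and Schacht. The proof combines lattice-based absorbing and covering barriers with hypergraph limits and a Ramsey-type lemma on systems of events.
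\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ has a vertex set $V(H)$ and a family $E(H)$ of $k$-subsets of $V(H)$, called edges. The \emph{link} $N(v)$ of a vertex $v$ is the family of $(k-1)$-sets that form an edge with $v$, and the \emph{minimum vertex degree} $\delta_1(H)$ is the least size of a link. For a $k$-graph $F$, an \emph{$F$-tiling} of $H$ is a family of pairwise disjoint copies of $F$ in $H$. It is \emph{perfect}, or an \emph{$F$-factor}, if its members cover $V(H)$.

For graphs, the minimum degree that forces an $F$-factor is well understood, thanks to the theorems of Hajnal and Szemer\'edi \cite{HS} and of K\"uhn and Osthus \cite{KO}. For hypergraphs it is known only for special $F$; see, for example, \cite{KM,LoM,My}. Han, Zang and Zhao \cite{HZZ} found the asymptotic vertex degree threshold for all complete $3$-partite $3$-graphs. Their work showed that, besides the familiar space and divisibility barriers, the threshold can be set by a \emph{covering barrier}: a single vertex that lies in no copy of $F$.

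Lenz and Mubayi \cite{LM} asked what happens when the edges of the host are spread evenly. An $n$-vertex $k$-graph $H$ is \emph{$(p,\mu)$-dense} if
\begin{equation}\label{eq:dense}
e_H(U_1,\dots,U_k)\ge p|U_1|\cdots|U_k|-\mu n^k\quad\text{for all }U_1,\dots,U_k\subseteq V(H),
\end{equation}
where the left side counts the tuples in $U_1\times\dots\times U_k$ whose entries form an edge.

\begin{problem}[Lenz and Mubayi \cite{LM}]\label{prob}
Characterize the $k$-graphs $F$ with the following property. For all $p,\alpha>0$ there is $\mu>0$ such that, for all large $n$ divisible by $|V(F)|$, every $(p,\mu)$-dense $k$-graph $H$ on $n$ vertices with $\delta_1(H)\ge\alpha n^{k-1}$ has an $F$-factor.
\end{problem}

Lenz and Mubayi showed that all linear $k$-graphs have this property and that $K_{2,2,2}$ does not. Ding, Han, Sun, Wang and Zhou \cite{DHSWZ} reduced the problem to a covering problem, and solved it when $k=3$ and when $F$ is $k$-partite. Their solution for $k=3$ is related to the theorem of Reiher, R\"odl and Schacht \cite{RRSv} describing the $3$-graphs that appear in all large uniformly dense $3$-graphs. As far as we know, both Problem~\ref{prob} and this containment problem have remained open for every $k\ge4$.

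We solve both problems, for a whole hierarchy of density conditions (see \cite{RRSm,RRSv}). Let $1\le j<k$ and $V=V(H)$. Consider a family $\G=(G_S)$ with $G_S\subseteq V^S$ for every $j$-set $S\subseteq[k]$. Let $\K(\G)$ consist of the tuples $x\in V^k$ whose restriction to $S$ lies in $G_S$ for every $S$. We call $H$ \emph{$(p,\mu,j)$-dense} if, for every $\G$, at least $p|\K(\G)|-\mu n^k$ members of $\K(\G)$ are orderings of edges. For $j=1$ this is \eqref{eq:dense}, and for every $j$ it implies \eqref{eq:dense}.

If $V(F)$ is linearly ordered, the \emph{position} of a vertex $v$ in an edge $e\ni v$ is $|\{u\in e:u\le v\}|$. If $V(F)$ is partitioned into $X_1,\dots,X_m$, the \emph{index vector} of $e$ is $\bi(e)=(|e\cap X_1|,\dots,|e\cap X_m|)$.

\begin{definition}\label{def}
Let $F$ be a $k$-graph and $1\le j<k$.
\begin{enumerate}[(1)]
\item An ordering of $V(F)$ is \emph{$j$-aligned} if, whenever two edges share more than $j$ vertices, each common vertex has the same position in both.
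\item A \emph{$j$-aligned partition} consists of a $j$-aligned ordering and a partition of $V(F)$ into possibly empty intervals $X_1<\dots<X_m$, such that any two edges sharing more than $j$ vertices have the same index vector.
\item $F$ is \emph{$j$-rooted} if it has a $j$-aligned partition $X_1<\dots<X_k$ in which $X_k$ is a single vertex $v^*$, the \emph{root}, and every edge containing $v^*$ has index vector $(1,\dots,1)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Main Result]\label{thm:main}
Let $k\ge3$ and $1\le j<k$, and let $F$ be a $k$-graph with $f$ vertices and at least one edge. The following are equivalent.
\begin{enumerate}[(a)]
\item For all $p,\alpha>0$ there is $\mu>0$ such that, for all large $n$ divisible by $f$, every $(p,\mu,j)$-dense $k$-graph $H$ on $n$ vertices with $\delta_1(H)\ge\alpha n^{k-1}$ has an $F$-factor.
\item Statement (a) holds with the weaker conclusion that every vertex of $H$ lies in a copy of $F$.
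\item $F$ is $j$-rooted.
\end{enumerate}
\end{theorem}

The case $j=1$ answers Problem~\ref{prob}. In that case the reduction to covering is due to \cite{DHSWZ}; the new point is the description (c), which can be checked by inspecting $F$.

The \emph{uniform Tur\'an density} $\pi_j(F)$ is the supremum of those $p\ge 0$ for which, for every $\mu>0$, there are arbitrarily large $F$-free $(p,\mu,j)$-dense $k$-graphs. Its study goes back to Erd\H{o}s and S\'os \cite{ES}.

\begin{theorem}\label{thm:van}
Let $k\ge3$, $1\le j<k$ and $r=\binom k{j+1}$. If a $k$-graph $F$ has a $j$-aligned ordering, then $\pi_j(F)=0$. Otherwise $\pi_j(F)\ge r^{-r}$.
\end{theorem}

For $k=3$ and $j=1$ this is the theorem of \cite{RRSv}, where the extension to $j=k-2$ is also discussed. We do not know of an earlier characterization for $j\le k-3$.

The necessity of our conditions comes from two random constructions, the first of which is a covering barrier. For sufficiency we follow the strategy of \cite{HZZ}. There an absorbing set is built from two properties: every vertex lies in many copies of $F$, and all vertices outside a small exceptional set can be exchanged for one another. In our setting both properties follow from the next lemma.

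\begin{lemma}[Covering Lemma]\label{lem:cover}
Let $F$ be a $j$-rooted $k$-graph with $f$ vertices and root $v^*$. For all $p,\alpha>0$ there are $\mu,\eta>0$ such that the following holds for large $n$. Let $H$ be a $(p,\mu,j)$-dense $k$-graph on an $n$-set $V$, and let $L$ be a $(k-1)$-graph on $V$ with at least $\alpha n^{k-1}$ edges. Then at least $\eta n^{f-1}$ injections $\phi:V(F)\setminus\{v^*\}\to V$ satisfy
\begin{equation}\label{eq:phi}
\phi(e)\in E(H)\ \text{ if }v^*\notin e,\qquad \phi(e\setminus\{v^*\})\in E(L)\ \text{ if }v^*\in e,
\end{equation}
for every $e\in E(F)$.
\end{lemma}

The second lemma provides an absorbing set in the sense of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRSz}.

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Let $F$ be a $j$-rooted $k$-graph with $f$ vertices and at least one edge. For all $p,\alpha>0$ there are $\xi,\mu>0$ such that the following holds for large $n$. Every $(p,\mu,j)$-dense $k$-graph $H$ on $n$ vertices with $\delta_1(H)\ge\alpha n^{k-1}$ has a vertex set $W$ such that $H[W\cup U]$ has an $F$-factor whenever $U\subseteq V(H)\setminus W$, $|U|\le\xi n$ and $f$ divides $|U|$.
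\end{lemma}

These lemmas give the positive parts of both theorems. We will use the following immediate consequence of the definition:
\begin{equation}\label{eq:induced}
\text{if $H$ is $(p,\mu,j)$-dense and $|U|\ge\e n$, then $H[U]$ is $(p,\mu/\e^k,j)$-dense.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:van} (first assertion)]
Take a $j$-aligned ordering of $F$ and append an isolated vertex $v^*$. The resulting $k$-graph is $j$-rooted, with $X_1=V(F)$ and $X_2=\dots=X_{k-1}=\emptyset$. Apply Lemma~\ref{lem:cover} to it, with $L$ complete. For every $p>0$ we obtain $\mu>0$ such that all large $(p,\mu,j)$-dense $k$-graphs contain $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (c)$\Rightarrow$(a)]
Given $p$ and $\alpha$, take $\xi$ and $\mu$ from Lemma~\ref{lem:abs}. As $F$ has a $j$-aligned ordering, $\pi_j(F)=0$. So by \eqref{eq:induced}, after decreasing $\mu$, every set of at least $\xi n$ vertices of $H$ contains a copy of $F$. Let $W$ be the set from Lemma~\ref{lem:abs}. The case $U=\emptyset$ shows that $f$ divides $|W|$. A maximal $F$-tiling of $H-W$ leaves a set $U$ of fewer than $\xi n$ vertices, and $f$ divides $|U|$. Adding an $F$-factor of $H[W\cup U]$ to this tiling gives an $F$-factor of $H$.
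\end{proof}

The main work lies in Lemma~\ref{lem:cover}. Using the limit theory of Elek and Szegedy \cite{ElSz}, we replace $H$ by a system of events indexed by $k$-sets, in which two subfamilies are independent if no member of one shares more than $j$ points with a member of the other. Ramsey's theorem makes the probability of a configuration depend essentially only on its order type. Our key observation is that this probability then hardly changes when a vertex is split according to the positions it takes in its edges. After all vertices have been split, $F$ has become $k$-partite, and convexity finishes the proof.

Section 2 contains the constructions. Section 3 derives Lemma~\ref{lem:abs} from Lemma~\ref{lem:cover}, and Section 4 proves Lemma~\ref{lem:cover}. Section 5 collects some remarks.

\medskip
\noindent\textbf{Notations.}
From now on $k\ge3$ and $1\le j<k$ are fixed, $F$ has at least one edge, and $f=|V(F)|$. A set of $f$ vertices \emph{spans} $F$ if it is the vertex set of a copy of $F$. We write $Z+v$ for $Z\cup\{v\}$. If $K=\{y_1<\dots<y_k\}$ and $T\subseteq[k]$, then $K_T=\{y_t:t\in T\}$. A \emph{transversal} of disjoint sets $Y_1,\dots,Y_k$ is a $k$-set with one element in each of them. Where convenient, we assume that $p,\alpha\le1$.

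\section{Extremal examples}

Both constructions color small sets at random. This idea goes back to R\"odl \cite{Ro}, and versions of it appear in \cite{DHSWZ,LM,RRSv}. Let $r=\binom k{j+1}$.

\begin{construction}[Covering Barrier]\label{con:cover}
Split an ordered $n$-set into intervals $V_1<\dots<V_k$, where $V_k=\{w\}$ and the other sizes are as equal as possible. A \emph{color} is a pair $(\bi,T)$, where $\bi$ is a vector of $k$ nonnegative integers with sum $k$ and $T\in\binom{[k]}{j+1}$. Give each $(j+1)$-set a uniformly random color, independently. A $k$-set is \emph{admissible} if it avoids $w$ or is a transversal of $V_1,\dots,V_k$. The edges of $H_1$ are the admissible $k$-sets $K$ such that $K_T$ has color $(\bi(K),T)$ for every $T\in\binom{[k]}{j+1}$.
\end{construction}

\begin{construction}[Ordering Barrier]\label{con:order}
Give each $(j+1)$-subset of $[n]$ a uniformly random color from $\binom{[k]}{j+1}$, independently. Call all $k$-sets admissible. The edges of $H_2$ are the $k$-sets $K$ such that $K_T$ has color $T$ for every $T\in\binom{[k]}{j+1}$.
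\end{construction}

An admissible set is an edge of $H_1$ with probability $p_1=\big(r\binom{2k-1}k\big)^{-r}$, and an edge of $H_2$ with probability $p_2=r^{-r}$.

\begin{proposition}\label{prop:con}
Fix $\mu>0$. With probability tending to $1$, the $k$-graph $H_i$ is $(p_i,\mu,j)$-dense for $i=1,2$, and $\delta_1(H_1)\ge\frac12p_1(n/k)^{k-1}$.
\end{proposition}

\begin{proof}
Fix a family $\G$. All but $O(n^{k-1})$ tuples are orderings of admissible sets. Hence the number of tuples in $\K(\G)$ that form edges has mean $p_i|\K(\G)|-O(n^{k-1})$. Recoloring one of the at most $n^{j+1}$ colored sets changes this number by $O(n^{k-j-1})$. By McDiarmid's inequality \cite{McD}, it falls below $p_i|\K(\G)|-\mu n^k$ with probability $\exp(-\Omega(n^{j+1}))$. There are only $\exp(O(n^j))$ families $\G$, so the first assertion follows.

For large $n$, each vertex $v$ lies in at least $(n/k)^{k-1}$ admissible sets. Recoloring a set changes the degree of $v$ by at most $n^{k-j-1}$ if the set contains $v$, and by at most $n^{k-j-2}$ otherwise. The squares of these bounds sum to $O(n^{2k-3})$. So the degree of $v$ is less than half its mean with probability $\exp(-\Omega(n))$, and a union bound applies.
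\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (a)$\Rightarrow$(b)$\Rightarrow$(c)]
The first implication is trivial. Assume (b). By Proposition~\ref{prop:con}, for some large $n$ and some outcome of Construction~\ref{con:cover}, the vertex $w$ lies in a copy of $F$. Give this copy the ordering and partition inherited from $V_1<\dots<V_k$. Its edges through $w$ are transversals. Suppose that two of its edges $e,e'$ share more than $j$ vertices, and let $v\in e\cap e'$. Choose a $(j+1)$-set $S$ with $v\in S\subseteq e\cap e'$. If $S$ has color $(\bi,T)$, then $\bi(e)=\bi=\bi(e')$ and $e_T=S=e'_T$. Thus $v$ has the same position in $e$ and $e'$. Hence $F$ is $j$-rooted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van} (second assertion)]
By the same argument, every copy of $F$ in $H_2$ inherits a $j$-aligned ordering. If $F$ has no such ordering, then $H_2$ is $F$-free, and Proposition~\ref{prop:con} gives $\pi_j(F)\ge p_2$.
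\end{proof}

\section{Proof of the Absorbing Lemma}

\subsection{Preparation}
In this section $F$ is $j$-rooted and $H$ is a $(p,\mu,j)$-dense $k$-graph on an $n$-set $V$. We use Lemma~\ref{lem:cover} in the following form.

\begin{proposition}\label{prop:link}
For all $p>0$ and $0<\e\le1$ there are $\mu,\eta>0$ such that the following holds for large $n$. Let $U\subseteq V$ and $u,v\in V$, where possibly $u=v$. If at least $\e n^{k-1}$ members of $N(u)\cap N(v)$ lie in $U$, then there are at least $\eta n^{f-1}$ sets $Z\subseteq U\setminus\{u,v\}$ of size $f-1$ such that both $Z+u$ and $Z+v$ span $F$.
\end{proposition}

\begin{proof}
The hypothesis forces $|U|\ge\e n$. By \eqref{eq:induced}, we may apply Lemma~\ref{lem:cover} to $H[U]$, with $L$ formed by the members of $N(u)\cap N(v)$ inside $U$. This gives $\Omega(n^{f-1})$ injections, of which only $O(n^{f-2})$ use $u$ or $v$. Each of the others extends to an embedding of $F$ by sending $v^*$ to either $u$ or $v$. Each image $Z$ arises at most $(f-1)!$ times.
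\end{proof}

Below we often choose a bounded number of sets in turn, with $\Omega(n^s)$ options for a set of size $s$. Requiring a set to avoid the vertices chosen earlier removes only $O(n^{s-1})$ options, and every union arises a bounded number of times. So if the sizes add up to $m$, we obtain $\Omega(n^m)$ different disjoint unions. The implied constants depend only on $F$, $p$ and $\alpha$.

\subsection{An auxiliary lemma}
A \emph{connector} for distinct vertices $u,v$ is a $(2f-1)$-set $C\subseteq V\setminus\{u,v\}$ such that $H[C+u]$ and $H[C+v]$ both have $F$-factors. This is a case of the reachability of Lo and Markstr\"om \cite{LoM}. The lattice-based method \cite{Han,HZZ} partitions almost all of $V$ into sets whose pairs have many connectors. Here one such set will be enough, and we find it by dependent random choice (see \cite{FS}).

\begin{lemma}\label{lem:closed}
For all $p,\alpha>0$ there are $\mu,\beta>0$ such that the following holds for large $n$. If $\delta_1(H)\ge\alpha n^{k-1}$, then there is $B\subseteq V$ with $|B|\ge\alpha n/3$ in which any two vertices have at least $\beta n^{2f-1}$ connectors.
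\end{lemma}

\begin{proof}
Let $\e=\alpha^3/100$. Call an ordered pair $(u,v)$ of distinct vertices \emph{poor} if $|N(u)\cap N(v)|<\e n^{k-1}$. For a $(k-1)$-set $T$, let $\Gamma(T)=\{v:T\in N(v)\}$, and let $b(T)$ count the poor pairs in $\Gamma(T)$. Then
\[
\sum_T|\Gamma(T)|\ge\alpha n^k\qquad\text{and}\qquad\sum_Tb(T)\le\e n^{k+1}.
\]
There are at most $n^{k-1}$ sets $T$, so one of them satisfies
\[
|\Gamma(T)|-\frac{\alpha}{2\e n}\,b(T)\ge\frac{\alpha n}2.
\]
Write $\Gamma=\Gamma(T)$. Then $|\Gamma|\ge\alpha n/2$ and $b(T)\le\alpha^2n|\Gamma|/50\le|\Gamma|^2/25$. Let $B$ consist of the vertices of $\Gamma$ that form a poor pair with at most $|\Gamma|/3$ vertices of $\Gamma$. We have $|B|\ge\frac{22}{25}|\Gamma|\ge\alpha n/3$.

Let $u,v\in B$ be distinct. For at least $|\Gamma|/3-2$ vertices $x\notin\{u,v\}$, neither $(u,x)$ nor $(x,v)$ is poor. For each such $x$, Proposition~\ref{prop:link} gives $\Omega(n^{f-1})$ sets $Z_1$ for which $Z_1+u$ and $Z_1+x$ span $F$. It also gives $\Omega(n^{f-1})$ sets $Z_2$ for which $Z_2+x$ and $Z_2+v$ span $F$. If $Z_1$ and $Z_2$ are disjoint and avoid $u,v,x$, then $Z_1\cup Z_2\cup\{x\}$ is a connector for $u,v$. This yields $\Omega(n^{2f-1})$ connectors.
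\end{proof}

\subsection{Proof of Lemma~\ref{lem:abs}}
In lattice terms, we show that with respect to $(V\setminus B,B)$ there are many copies of $F$ with index vectors $(1,f-1)$ and $(0,f)$. Since these differ by $(1,-1)$, no divisibility barrier arises.

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
We take $\mu$ sufficiently small in terms of $F$, $p$ and $\alpha$. By Proposition~\ref{prop:link} with $u=v$ and $U=V$, there is $\eta_0=\eta_0(F,p,\alpha)>0$ such that
\begin{equation}\label{eq:cov}
\text{for every $v\in V$, at least $\eta_0n^{f-1}$ sets $Z$ of size $f-1$ are such that $Z+v$ spans $F$.}
\end{equation}
Let $B$ be given by Lemma~\ref{lem:closed}, and put $\e=p(\alpha/3)^{k-1}/(2(k-1)!)$. Let $V_0$ consist of the vertices whose link has fewer than $\e n^{k-1}$ members inside $B$. Applying \eqref{eq:dense} to $B,\dots,B,V_0$ gives
\[
p(\alpha n/3)^{k-1}|V_0|-\mu n^k\le(k-1)!\,\e n^{k-1}|V_0|=\tfrac12p(\alpha n/3)^{k-1}|V_0|.
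\]
Since $\mu$ is small, $|V_0|\le\min\{\eta_0/(2f),\alpha/6\}n$. By Proposition~\ref{prop:link}, every $v\notin V_0$ has $\Omega(n^{f-1})$ sets $Z\subseteq B$ such that $Z+v$ spans $F$. Summing over $v\in B\setminus V_0$, we see that $\Omega(n^f)$ subsets of $B$ span $F$.

Let $m=f(f-1)(2f+1)$. An \emph{absorber} for an $f$-set $S$ is an $m$-set $A$ disjoint from $S$ such that $H[A]$ and $H[A\cup S]$ have $F$-factors. We claim that every $S=\{s_1,\dots,s_f\}\subseteq V\setminus V_0$ has at least $\gamma n^m$ absorbers, where $\gamma=\gamma(F,p,\alpha)>0$. Choose the following sets, disjoint from each other and from $S$.
\begin{itemize}
\item Sets $Z_1,\dots,Z_f\subseteq B$ such that $Z_i+s_i$ spans $F$. List their union as $z_1,\dots,z_{f(f-1)}$.
\item Sets $Q_1,\dots,Q_{f-1}\subseteq B$, each spanning $F$. List their union as $y_1,\dots,y_{f(f-1)}$.
\item A connector $C_i$ for $z_i,y_i$, for each $i\le f(f-1)$.
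\end{itemize}
Their union $A$ has size $m$, and there are $\Omega(n^m)$ such unions. The sets $Q_i$ and $C_i+z_i$ give an $F$-factor of $H[A]$. The sets $Z_i+s_i$ and $C_i+y_i$ give an $F$-factor of $H[A\cup S]$. This proves the claim.

Put $\theta=\min\{\gamma,\eta_0\}/(8m)$, and select each $m$-set independently with probability $\theta n^{1-m}$. The expected number of selected sets is at most $\theta n$, and the expected number of intersecting pairs among them is at most $m\theta^2n$. By the inequalities of Chernoff and Markov, there is an outcome in which
\begin{itemize}
\item at most $2\theta n$ sets are selected;
\item at most $2m\theta^2n\le\gamma\theta n/4$ pairs of selected sets intersect;
\item every $f$-set in $V\setminus V_0$ has at least $\gamma\theta n/2$ selected absorbers.
\end{itemize}
Discard one set from each intersecting pair, and discard all sets that do not induce a $k$-graph with an $F$-factor. The remaining family $\F$ consists of disjoint sets and covers at most $\eta_0n/4$ vertices. It contains at least $\xi n$ absorbers for every $f$-set in $V\setminus V_0$, where $\xi=\gamma\theta/4$.

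Now cover the remaining vertices of $V_0$ one at a time by disjoint copies of $F$ that avoid $\bigcup\F$. At any time at most $\eta_0n/4+f|V_0|\le3\eta_0n/4$ vertices are in use. They meet at most $\frac34\eta_0n^{f-1}$ sets of size $f-1$, so \eqref{eq:cov} provides the next copy. Let $W$ consist of the vertices of these copies together with $\bigcup\F$.

A set $U$ as in the lemma avoids $V_0$. Split it into $f$-sets, and assign to each a different absorber from $\F$. Together with the unused members of $\F$ and the copies chosen for $V_0$, this gives an $F$-factor of $H[W\cup U]$.
\end{proof}

\section{Proof of the Covering Lemma}

\subsection{Hypergraph limits}
Let $V_1,V_2,\dots$ be finite sets with $|V_i|\to\infty$, and let $\bV$ be their ultraproduct along a nonprincipal ultrafilter. Each power $\bV^m$ carries its Loeb probability measure. The ultraproduct of sets $A_i\subseteq V_i^m$ is measurable, and its measure is the ultralimit of $|A_i|/|V_i|^m$. Every measurable set differs from such an ultraproduct by a null set, and coordinate projections preserve measure. We refer to \cite{ElSz} for these facts.

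Let $\T$ be the family of nonempty subsets of $[k]$, and let $\lambda$ be Lebesgue measure on $[0,1]^{\T}$. The following statement combines the Euclidean correspondence theorem of Elek and Szegedy with their lemma on liftings. For $x\in\bV^m$ and $K\in\binom{[m]}k$, we write $x_K\in\bV^k$ for the subtuple indexed by $K$ in increasing order.

\begin{theorem}[\cite{ElSz}]\label{thm:ES}
For measurable sets $B_1,B_2\subseteq\bV^k$ there are a measure preserving map $\Phi=(\Phi_T)_{T\in\T}:\bV^k\to[0,1]^{\T}$ and Borel sets $W_1,W_2\subseteq[0,1]^{\T}$ with the following properties.
\begin{enumerate}[(i)]
\item $B_i$ differs from $\Phi^{-1}(W_i)$ by a null set, for $i=1,2$.
\item $\Phi_T$ is a measurable function of the coordinates indexed by $T$.
\item For every $m\ge k$ there are independent random variables $\zeta_S$ on $\bV^m$, uniform on $[0,1]$ and indexed by the sets $S\subseteq[m]$ with $1\le|S|\le k$, such that $\Phi_T(x_K)=\zeta_{K_T}(x)$ almost everywhere, for all $K\in\binom{[m]}k$ and $T\in\T$.
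\end{enumerate}
\end{theorem}

We also need the standard convexity bound behind Erd\H{o}s's theorem on $k$-partite $k$-graphs \cite{Er}.

\begin{fact}\label{fact}
Let $Y_1<\dots<Y_k$ be sets of size $N$, and let $\Omega_T$, $T\in\T$, be probability spaces. For each nonempty subset $S$ of a transversal, choose $\zeta_S$ independently from $\Omega_T$, where $T=\{i:S\cap Y_i\ne\emptyset\}$. If $Z\subseteq\prod_T\Omega_T$ has measure $\rho$, then with probability at least $\rho^{N^k}$ we have $(\zeta_{K_T})_{T\in\T}\in Z$ for all transversals $K$.
\end{fact}

\begin{proof}
Start with one point from each $Y_i$, and enlarge these singletons to the full sets one at a time. When enlarging the $i$th, condition on the variables $\zeta_S$ with $S\cap Y_i=\emptyset$. The requirements for the $N$ points of $Y_i$ are then independent and equally likely. By Jensen's inequality, the new probability is at least the $N$th power of the old one.
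\end{proof}

\subsection{Systems of events}
The next lemma is the core of the paper.

\begin{lemma}\label{lem:events}
Let $F$ be a $k$-graph with a $j$-aligned partition $X_1<\dots<X_m$, and let $0<d\le1$. There is an integer $N$ with the following property. Let $Y$ be an ordered set made up of intervals $Y_1<\dots<Y_m$ of size $N$. Let $\zeta_S$ be independent random variables indexed by the sets $S\subseteq Y$ with $j<|S|\le k$. For each $K\in\binom Yk$, let $A_K$ be an event of probability at least $d$ that is determined by $\{\zeta_S:S\subseteq K\}$. Then there is an increasing map $\phi:V(F)\to Y$ with $\phi(X_i)\subseteq Y_i$ for all $i$ and
\[
\PP\Big(\bigcap_{e\in E(F)}A_{\phi(e)}\Big)>0.
\]
\end{lemma}

\begin{proof}
Let $q=|E(F)|$, $D=f+kq$ and $c=d^{qf^k}$. Choose $\e>0$ sufficiently small in terms of $c$ and $D$, and put $M=\lceil1/\e\rceil$.

A \emph{pattern} is a $k$-graph $G$ with at most $D$ vertices, together with an ordering of its vertices and a partition into $m$ possibly empty intervals, called its \emph{parts}. An \emph{embedding} of $G$ is an increasing map $\phi:V(G)\to Y$ that sends the $i$th part into $Y_i$ for every $i$. Write
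\[
P(G,\phi)=\PP\Big(\bigcap_{e\in E(G)}A_{\phi(e)}\Big).
\]
There are boundedly many patterns up to isomorphism. For each of them, color its embeddings by $\lfloor P(G,\phi)/\e\rfloor$. If $N$ is large, the product Ramsey theorem \cite{GRS} lets us shrink every $Y_i$ to a set of size $2DM$ so that all these colorings become constant. We keep the names $Y_i$ for the smaller sets. Every pattern $G$ now has a number $t(G)\in[0,1]$ such that
\begin{equation}\label{eq:t}
|P(G,\phi)-t(G)|\le\e\quad\text{for every embedding $\phi$ of $G$.}
\end{equation}
It suffices to prove that $t(F)>\e$.

We first show that two operations have little effect on $t$. Part (i) below is a finite form of a phenomenon known from the theory of contractable arrays (see \cite{Ka}). Part (ii) is where the independence of the variables $\zeta_S$ enters.

\begin{claim}\label{clm}
Let $u<v$ be consecutive vertices in the same part of a pattern $G$, and suppose that no edge contains both. Let $E_u$ and $E_v$ be the sets of edges containing $u$ and $v$, respectively.
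\begin{enumerate}[(i)]
\item If $G'$ arises from $G$ by exchanging the places of $u$ and $v$ in the ordering, then $|t(G)-t(G')|\le7\sqrt\e$.
\item Suppose that $|e\cap e'|\le j-1$ for all $e\in E_u$ and $e'\in E_v$. If $G''$ arises from $G$ by identifying $u$ and $v$, then $|t(G)-t(G'')|\le7\sqrt\e$.
\end{enumerate}
\end{claim}

\begin{proof}
Embed $V(G)\setminus\{u,v\}$ so that $2M$ consecutive points of the appropriate $Y_i$ are left free at the place of $u$ and $v$. Split these points into intervals $I<J$ of size $M$. For $y\in I\cup J$, let $a_y$ be the indicator that the events of all edges in $E_u$ occur when $u$ is mapped to $y$. Define $b_y$ in the same way from $E_v$ and $v$. Let $h$ be the indicator that the events of all other edges occur. Write $a_I=\frac1M\sum_{y\in I}a_y$, and define $a_J,b_I,b_J$ likewise.

Consider the pattern on $V(G)$ whose edges are those of $E_u$ and their copies with $v$ in place of $u$. For $y<y'$, the number $\EE[a_ya_{y'}]$ is the value of $P$ at an embedding of this pattern. The same reasoning applies to the $b_y$. So by \eqref{eq:t} there are $s,s'\in[0,1]$ such that
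\begin{equation}\label{eq:gram}
|\EE[a_ya_{y'}]-s|\le\e\quad\text{and}\quad|\EE[b_yb_{y'}]-s'|\le\e\qquad\text{whenever }y\ne y'.
\end{equation}
Also by \eqref{eq:t}, $\EE[a_Ib_Jh]$ is within $\e$ of $t(G)$.

For (i), note that $\EE[a_Jb_Ih]$ is within $\e$ of $t(G')$. By \eqref{eq:gram},
\[
\EE(a_I-a_J)^2\le2\Big(s+\e+\frac1M\Big)-2(s-\e)\le6\e,
\]
and similarly $\EE(b_I-b_J)^2\le6\e$. Since $|a_Ib_J-a_Jb_I|\le|a_I-a_J|+|b_I-b_J|$, we obtain
\[
|t(G)-t(G')|\le2\e+2\sqrt{6\e}\le7\sqrt\e.
\]

For (ii), put $R=\frac1M\sum_{y\in I}a_yb_y$ and $R'=a_Ib_J$. Then $\EE[Rh]$ is within $\e$ of $t(G'')$. A $k$-set involved in $a_y$ and a $k$-set involved in $b_z$ share at most $j$ points, even when $y=z$. Hence no variable $\zeta_S$ is used by both families $(a_y)$ and $(b_z)$, and these families are independent. It follows that each of $\EE[R^2]$, $\EE[RR']$ and $\EE[R'^2]$ is an average of products
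\[
\EE[a_ya_{y'}]\;\EE[b_zb_{z'}].
\]
In each average, all but a proportion of at most $2/M$ of the terms have $y\ne y'$ and $z\ne z'$. By \eqref{eq:gram}, these terms are within $2\e$ of $ss'$. Thus all three expectations are within $4\e$ of $ss'$, and $\EE(R-R')^2\le16\e$. Therefore
\[
|t(G)-t(G'')|\le2\e+4\sqrt\e\le7\sqrt\e.\qedhere
\]
\end{proof}

We now split the vertices of $F$. Let $F_0$ be $F$ without its isolated vertices. Restricting an embedding shows that $|t(F)-t(F_0)|\le2\e$. For $v\in e\in E(F)$, the \emph{label} of $v$ in $e$ is the pair $(\bi(e),s)$, where $s$ is the position of $v$ in $e$. Form a pattern $G_0$ by replacing each vertex $v$ of $F_0$ by consecutive copies in the same part, one for each label that $v$ receives. Each edge $e$ uses the copy of $v$ that carries the label of $v$ in $e$. The pattern $G_0$ has at most $kq$ vertices.

We can recover $F_0$ from $G_0$ by at most $D$ identifications of consecutive copies of a vertex. Consider one such step, which merges two copies of $v$. An edge through the first copy and an edge through the second come from edges of $F$ in which $v$ has different labels. As the partition is $j$-aligned, these edges of $F$ share at most $j$ vertices, one of which is $v$. So just before the identification the two edges share at most $j-1$ vertices. Claim~\ref{clm}(ii) applies at every step, and
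\begin{equation}\label{eq:split}
|t(F)-t(G_0)|\le2\e+7D\sqrt\e.
\end{equation}

It remains to bound $t(G_0)$ from below. Let $Z_{\bi,s}$ be the set of vertices of $G_0$ with label $(\bi,s)$. It has at most $f$ vertices and lies in a single part, which is determined by $\bi$ and $s$. The edges with index vector $\bi$ are transversals of $Z_{\bi,1},\dots,Z_{\bi,k}$. For the at most $kq$ labels that occur, choose pairwise disjoint $M$-sets $I_{\bi,s}$, each in the set $Y_i$ that corresponds to the part containing $Z_{\bi,s}$. We can do this so that $I_{\bi,1}<\dots<I_{\bi,k}$ for every $\bi$. Let $\psi$ send each vertex of $Z_{\bi,s}$ to a uniformly random point of $I_{\bi,s}$. These choices are independent of each other and of the variables $\zeta_S$.

Fix an index vector $\bi$ that occurs, and let $\rho_{\bi}$ be the random proportion of transversals $K$ of $I_{\bi,1},\dots,I_{\bi,k}$ for which $A_K$ occurs. Then $\EE\rho_{\bi}\ge d$. Condition on the variables $\zeta_S$, and apply Fact~\ref{fact} with $N=f$, $\Omega_{\{s\}}=I_{\bi,s}$ and all other spaces trivial. It shows that $A_{\psi(e)}$ occurs for all edges $e$ with index vector $\bi$ with conditional probability at least $\rho_{\bi}^{f^k}$. By Jensen's inequality, the unconditional probability is at least $d^{f^k}$. Different index vectors use disjoint sets of vertices and of variables, so
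\[
\EE_\psi\,\PP\Big(\bigcap_{e\in E(G_0)}A_{\psi(e)}\Big)\ge d^{qf^k}=c.
\]
The map $\psi$ fails to be injective with probability at most $D^2/M\le D^2\e$. So we may fix an injective $\psi$ for which the inner probability is at least $c-D^2\e$. Let $G_1$ be the pattern obtained by reordering the vertices of $G_0$ according to their images under $\psi$. Then $\psi$ is an embedding of $G_1$, and hence $t(G_1)\ge c-(D^2+1)\e$.

The orderings of $G_0$ and $G_1$ have the same parts in the same order, and they agree on every edge. We can turn the first into the second by at most $D^2$ exchanges, each involving two consecutive vertices that appear in the opposite order in $G_1$. Two such vertices lie in the same part and in no common edge. So Claim~\ref{clm}(i) applies at every step. Together with \eqref{eq:split}, this gives
\[
t(F)\ge c-(D^2+3)\e-7(D+D^2)\sqrt\e>\e.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}

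\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $X_1<\dots<X_k=\{v^*\}$ be as in Definition~\ref{def}(3), and identify $V(F)$ with $[f]$ by the ordering. Suppose that the lemma fails for some $p$ and $\alpha$. Then for every $i$ there is a counterexample $(H_i,L_i)$ with $\mu=\eta=1/i$ on a set $V_i$ of at least $i$ vertices. Almost all maps are injective, so the proportion of maps $\phi:V(F)\to V_i$ that satisfy \eqref{eq:phi} tends to $0$.

Let $B_1\subseteq\bV^k$ be the ultraproduct of the sets of $k$-tuples that form an edge of $H_i$. Let $B_2\subseteq\bV^k$ be the ultraproduct of the sets of $k$-tuples whose first $k-1$ entries form an edge of $L_i$. Take $\Phi,W_1,W_2$ from Theorem~\ref{thm:ES}. Then $\lambda(W_2)\ge\alpha$.

Given independent uniform variables $\zeta_S$ indexed by subsets of an ordered set, write $\zeta^K=(\zeta_{K_T})_{T\in\T}$ for each $k$-set $K$. Recall that $v^*$ is the last vertex of $F$. By Theorem~\ref{thm:ES}(i) and (iii) with $m=f$, our assumption says that
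\begin{equation}\label{eq:zero}
\PP\big(\zeta^e\in W_1\text{ for all edges }e\not\ni v^*,\ \text{ and }\ \zeta^e\in W_2\text{ for all edges }e\ni v^*\big)=0.
\end{equation}

Call a coordinate $T\in\T$, or a variable $\zeta_T$, \emph{low} if $|T|\le j$. For $i=1,2$, let $g_i$ be the function of the low coordinates obtained by integrating the indicator of $W_i$ over the other coordinates. We claim that
\begin{equation}\label{eq:g}
g_1\ge p\quad\text{almost everywhere.}
\end{equation}
Indeed, let $Q\subseteq[0,1]^{\T}$ be a box that restricts only low coordinates. Every low $T$ lies in a $j$-subset of $[k]$. So by Theorem~\ref{thm:ES}(ii), $\Phi^{-1}(Q)$ is an intersection of sets, one for each $S\in\binom{[k]}j$, each pulled back from a measurable subset of $\bV^S$. Up to a null set, $\Phi^{-1}(Q)$ is therefore the ultraproduct of sets of the form $\K(\G_i)$. Since $H_i$ is $(p,1/i,j)$-dense, we get $\lambda(W_1\cap Q)\ge p\lambda(Q)$. This holds for all such boxes, and \eqref{eq:g} follows.

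Let $d=\min\{p,\alpha/2\}$, and let $N$ be given by Lemma~\ref{lem:events} for $F$, the partition $X_1<\dots<X_k$, and $d$. Take $N$-sets $Y_1<\dots<Y_k$ with union $Y$, and independent uniform variables $\zeta_S$ for all $S\subseteq Y$ with $1\le|S|\le k$. For $K\in\binom Yk$ define
\[
A_K=\begin{cases}\{\zeta^K\in W_2\}&\text{if $K$ is a transversal of $Y_1,\dots,Y_k$,}\\ \{\zeta^K\in W_1\}&\text{otherwise.}\end{cases}
\]
Since $g_2\le1$ has mean at least $\alpha$, the set where $g_2\ge\alpha/2$ has measure at least $\alpha/2$. By Fact~\ref{fact}, with positive probability $g_2(\zeta^K)\ge\alpha/2$ for all transversals $K$ simultaneously. By \eqref{eq:g}, almost surely $g_1(\zeta^K)\ge p$ for all $K$. Hence there is a set of values of the low variables, of positive measure, on which every $A_K$ has conditional probability at least $d$.

Fix such values. Each $A_K$ is now determined by the independent variables $\zeta_S$ with $S\subseteq K$ and $|S|>j$. Lemma~\ref{lem:events} gives an increasing map $\phi$ with $\phi(X_i)\subseteq Y_i$ for which $\bigcap_eA_{\phi(e)}$ has positive conditional probability. There are only finitely many maps $\phi$, so for one of them $\bigcap_eA_{\phi(e)}$ has positive unconditional probability.

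Finally, $\phi(e)$ is a transversal exactly when $v^*\in e$. As $\phi$ is increasing, the probability of $\bigcap_eA_{\phi(e)}$ equals the left side of \eqref{eq:zero}. This contradiction proves the lemma.
\end{proof}

\section{Concluding Remarks}

Theorem~\ref{thm:main} shows that when $p$ and $\alpha$ may be arbitrarily small, the covering barrier alone decides whether $F$-factors are forced. One construction serves for all $F$: if $F$ is not $j$-rooted, then (a) already fails for the constants in Proposition~\ref{prop:con}, which depend only on $k$ and $j$.

The criterion is especially simple when $F$ is $k$-partite. Such an $F$ is $j$-rooted if and only if it has a vertex $v^*$ with $|e\cap e'|\le j$ for all edges $e\ni v^*$ and $e'\not\ni v^*$. Necessity is clear from the index vectors. For sufficiency, let $U_1,\dots,U_k$ be the vertex classes, with $v^*\in U_k$. Order the vertices so that $U_1<\dots<U_k$ and $v^*$ comes last, and take $X_i=U_i$ for $i\le k-2$ and $X_{k-1}=U_{k-1}\cup(U_k\setminus\{v^*\})$. For $j=1$ this recovers the $k$-partite result of \cite{DHSWZ}. In particular, for $j\le k-2$, a complete $k$-partite $k$-graph is $j$-rooted exactly when one of its classes is a single vertex. The same distinction determines whether the covering barrier of \cite{HZZ} applies to $K_{a,b,c}$.

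Our use of ultraproducts gives no explicit value of $\mu$, and it would be interesting to know how $\mu$ must depend on $F$, $p$ and $\alpha$. Another natural question is to replace the vertex degree condition by the requirement that every $s$-set lies in $\Omega(n^{k-s})$ edges, for some $s\ge2$. Construction~\ref{con:cover} does not satisfy this requirement, and divisibility barriers then become relevant; see \cite{DHSWZ2,LM}. We have not addressed this version here.

\end{document}
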